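\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Exact phase diagram of persistent oscillations for Heisenberg rings of any length in collision models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a spin-1/2 XYZ ring, coupled collectively to a stream of thermal spins, can oscillate forever. The answer covers every length $N\ge3$, all couplings and every temperature. At zero temperature, oscillations persist if and only if $J_x=J_y$, apart from explicit cases in which all frequencies vanish. At nonzero temperature they persist if and only if the coupling is isotropic and nonzero and $N\ge4$. In every other case each initial state relaxes. We prove this for the master equation at any damping rate, and for the collision model with short collisions and any partial swap in the environment other than the full swap. The low-temperature oscillation previously reported for three spins is therefore metastable, and we compute its lifetime.
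\end{abstract}
\maketitle

\section{Introduction}

A finite open system governed by a Lindblad equation relaxes unless its Liouvillian has a nonzero purely imaginary eigenvalue. Such eigenvalues underlie stable quantum synchronization and one class of dissipative time crystals \cite{BTJ,BBJ}. They are produced, for example, by coherences between dark states \cite{AJ} and by strong dynamical symmetries \cite{BTJ}. General algebraic criteria for their existence are known \cite{BN,BBJ}, with extensions to repeated interactions \cite{Guarnieri} and to time-dependent generators with Hermitian jump operators \cite{YH}. To exclude oscillations with these criteria, however, one must rule out every solution of an operator equation in an exponentially large space. For collective dissipation the usual route through uniqueness of the steady state \cite{Yoshida} is closed, because the lattice symmetries produce many steady states.

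Collision models (CMs) \cite{Review} are a natural setting for this question, since temperature and memory can be tuned separately. They have been used to study synchronization of a few spins \cite{Karpat19,Karpat21}. Our starting point is the work of Li, Li and Jin \cite{LLJ} on a three-spin XYZ ring with collective collisions. They observed numerically that phase-locked oscillations appear at low temperature for $J_x=J_y$, are damped by heating or by $J_x\ne J_y$, and survive strong memory. They also identified the dark states that carry the oscillation.

Several related results are known. A harmful effect of temperature under collective dissipation was found for few spins in Ref.~\cite{Karpat20}. The contrast between XXZ and XYZ couplings was seen numerically for four spins with pairwise dissipation \cite{LLJ2}. For chains of arbitrary length, \c{C}akmak \textit{et al.} \cite{Cakmak} obtained an exact synchronization criterion for the locally damped XX chain. Their method requires a number-conserving free-fermion Hamiltonian. The no-go theorem of Ogami and Tajima \cite{OT} assumes that the jump operators are eigenoperators of the Hamiltonian. Neither hypothesis holds for a general XYZ ring with collective jumps.

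In this work we give necessary and sufficient conditions for persistent oscillations in the model of Ref.~\cite{LLJ}, for any number of spins and with no genericity assumption on the couplings. The oscillating cases arise from two known mechanisms, dark states and noiseless subsystems \cite{KLV,Kempe}. The main new result is that there are no other oscillating cases, and that this remains true in the presence of memory.

Section~\ref{model} defines the CM. Section~\ref{markov} gives the phase diagram of the master equation and the lifetime of the three-spin oscillation. Section~\ref{nonmarkov} treats finite collision times and memory, and Sec.~\ref{summary} summarizes. Three technical proofs are given in the Appendix.

\section{The framework of the collision model}
\label{model}

The system is a ring of $N\ge3$ spins with Hamiltonian ($\hbar=1$)
\begin{equation}
H=\sum_{\alpha=x,y,z}J_\alpha A_\alpha,\qquad
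A_\alpha=\sum_{m=1}^N\sigma_m^\alpha\sigma_{m+1}^\alpha ,
\end{equation}
where the $J_\alpha$ are real and $\sigma_{N+1}=\sigma_1$. The operators $S^\pm=\sum_m\sigma_m^\pm$ and $S^z=\frac12\sum_m\sigma_m^z$ generate global rotations. Each environment spin $E_n$ is prepared in the state
\begin{equation}
\eta=p\,|{\uparrow}\rangle\langle{\uparrow}|+(1-p)\,|{\downarrow}\rangle\langle{\downarrow}|,\qquad 0\le p<1 .
\end{equation}
A thermal spin with splitting $\omega$ has $p=(1+e^{\beta\omega})^{-1}$, so $p=0$ means zero temperature. One cycle has three steps.

\textit{Step 1.} The ring evolves under $U_{\mathcal S}=e^{-i\tau H}$.

\textit{Step 2.} The ring collides with $E_n$ through $U_I=e^{-ig\tau V}$, where $g,\tau>0$ and $V=S^-\sigma_E^++S^+\sigma_E^-$.

\textit{Step 3.} The spins $E_n$ and $E_{n+1}$ undergo the partial swap $U_E=\cos\theta+i\sin\theta\,U_{\rm SWAP}$, and $E_n$ is discarded.

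The ring together with the current environment spin evolves by iteration of a single channel, as in the embedding of Ref.~\cite{Campbell}:
\begin{align}
\Lambda[\rho]&=({\rm id}\otimes\mathcal M)[U\rho U^\dagger],\qquad U=U_IU_{\mathcal S},\\
\mathcal M[x]&=\cos^2\!\theta\,\tr(x)\,\eta+\sin^2\!\theta\,x+i\sin\theta\cos\theta\,[x,\eta].
\label{M}
\end{align}
After $n$ cycles the ring is in the state $\tr_E\Lambda^n[\rho\otimes\eta]$.

\section{Markovian case}
\label{markov}

\subsection{Continuous time limit}

For $\theta=0$, the limit $\tau\to0$ at fixed $\gamma=g^2\tau$ gives $\dot\rho=\mathcal L[\rho]$ \cite{LLJ,Review}, with
\begin{equation}
\begin{aligned}
\mathcal L[\rho]={}&-i[H+\kappa S^+S^-,\rho]\\
&+\gamma(1-p)D_{S^-}[\rho]+\gamma pD_{S^+}[\rho]
\end{aligned}
\label{L}
\end{equation}
and $\kappa=0$. Here $D_L[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We allow any real $\kappa$, because memory will generate this term in Sec.~\ref{nonmarkov}.

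A \textit{dark state} is an eigenvector of $H$ annihilated by $S^-$. We write $\mathcal D$ for the span of the dark states.

\begin{theorem}
\label{th1}
Let $N\ge3$ and $\gamma>0$. The Liouvillian (\ref{L}) has an eigenvalue $i\Omega$ with $\Omega\in\mathbb R\setminus\{0\}$ if and only if one of the following holds.

(a) $p=0$, $J_x=J_y=J$, and $J\cos(2\pi l/N)\ne J_z$ for some $l\in\{1,\dots,N-1\}$.

(b) $p>0$, $J_x=J_y=J_z\ne0$, and $N\ge4$.

In case (a) the frequencies $\Omega$ are the energy differences of dark states. In case (b) they are the energy differences of multiplets with equal total spin. In all other cases every initial state converges to a steady state, which may depend on the initial state.
\end{theorem}

The last condition in (a) excludes only $H=0$ when $N\ge4$, and only the line $J+2J_z=0$ when $N=3$. We prove the theorem for $p>0$ in Sec.~\ref{spectrum} and for $p=0$ in Sec.~\ref{structure}.

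\subsection{Liouvillian spectrum}
\label{spectrum}

We first recall two facts about finite-dimensional open systems. Consider a Liouvillian with Hamiltonian $H'$ and jump operators $L_j$. An \textit{enclosure} is a nonzero subspace invariant under all $L_j$ and under $K=-iH'-\frac12\sum_jL_j^\dagger L_j$. For a channel $\Lambda$, it is a nonzero subspace invariant under all Kraus operators $\mathsf K_j$. We call an eigenvalue \textit{peripheral} if it has zero real part (Liouvillian) or modulus one (channel).

(F1) The support of a steady state is an enclosure. The minimal enclosures span a subspace $\mathcal R$, which is the support of some steady state. Peripheral eigenvalues are semisimple, and their eigenoperators are supported on $\mathcal R$ \cite{BN,CP,Wolf}.

(F2) Suppose there is a steady state of full rank. For real $\Omega$, $\mathcal L^\dagger[X]=i\Omega X$ holds if and only if $[L_j,X]=[L_j^\dagger,X]=0$ for all $j$ and $[H',X]=\Omega X$. For $|\lambda|=1$, $\Lambda^\dagger[X]=\lambda X$ holds if and only if $X\mathsf K_j=\lambda\mathsf K_jX$ for all $j$ \cite{BBJ,Wolf}.

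To see (F2), note that an eigenoperator satisfies, with $|Y|^2=Y^\dagger Y$,
\begin{align*}
\mathcal L^\dagger[X^\dagger X]&=\textstyle\sum_j|[L_j,X]|^2,\\
\Lambda^\dagger[X^\dagger X]-X^\dagger X&=\textstyle\sum_j|X\mathsf K_j-\lambda\mathsf K_jX|^2,
\end{align*}
respectively. The left sides have zero mean in the steady state. The same argument applies to $X^\dagger$.

Next we decompose $H$ under rotations. Define
\begin{equation}
\begin{gathered}
h=A_x+A_y,\qquad H_0=h+A_z,\qquad T_0=2A_z-h,\\
T_{\pm1}=\sum_m(\sigma^z_{m-1}+\sigma^z_{m+1})\sigma_m^\pm,\quad
T_{\pm2}=\sum_m\sigma_m^\pm\sigma_{m+1}^\pm .
\end{gathered}
\end{equation}
The operator $H_0$ is rotation invariant. The five operators $T_q=T_{-q}^\dagger$ span a spin-2 representation. In particular $[S^\pm,T_q]$ is a nonzero multiple of $T_{q\pm1}$, where $T_{\pm3}=0$. We have
\begin{equation}
H=\bar JH_0+bT_0+\epsilon\,(T_2+T_{-2}),
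\label{decomp}
\end{equation}
with $\bar J=(J_x+J_y+J_z)/3$, $b=(2J_z-J_x-J_y)/6$ and $\epsilon=J_x-J_y$.

Let $M$ be the number of up spins, $\Pi=(-1)^M$, $C=[T_2,T_{-2}]$ and $\ad_XY=[X,Y]$. The geometry of the ring enters through two lemmas, proved in the Appendix.

\begin{lemma}
\label{fermion}
(i) $[h,C]=0$, and each $\ad_h^nT_2$ is either a polynomial in $T_{\pm2}$ or the commutator of $h$ with such a polynomial.

In (ii)--(iv), let $X$ commute with $T_{\pm2}$.

(ii) If $[S^z,X]=0$ and $[h,X]=\nu X$ with $\nu\ne0$, then $X$ annihilates all vectors with even $M$.

(iii) If $N$ is odd and $[S^z,X]=0$, then $[h,X]=0$.

(iv) If $N$ is even and $X\Pi=-\Pi X$, then $T_2X=XT_2=0$.
\end{lemma}

\begin{lemma}
\label{rigid}
Suppose that $\phi\ne0$, $S^-\phi=0$, $T_q\phi=0$ for $-2\le q\le1$, and $H_0\phi=3a\phi$. Then $a=a_N$, where $a_N=N-4$ for $N\le5$ and $a_N=N-8$ for $N\ge6$.
\end{lemma}

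Together they exclude strong dynamical symmetries.

\begin{proposition}
\label{nosym}
Suppose that $J_x,J_y,J_z$ are not all equal. If $[S^\pm,X]=0$ and $[H,X]=\Omega X$ with $\Omega\ne0$, then $X=0$.
\end{proposition}

\begin{proof}
Since $X$ is rotation invariant, the map $T\mapsto[T,X]$ on the span of the $T_q$ commutes with rotations. It sends the nonzero element $H-\bar JH_0$ to $\Omega X-\bar J[H_0,X]$, which is rotation invariant. By Schur's lemma the map is zero. Hence
\[
[T_q,X]=0,\qquad \bar J[H_0,X]=\Omega X .
\]
If $\bar J=0$ we are done. Otherwise we use $h=(2H_0-T_0)/3$ and apply Lemma~\ref{fermion}(ii). It shows that the range of $X^\dagger$ contains only vectors with odd $M$. This range is invariant under $S^\pm$, which change the parity of $M$, so it consists of singlets. The range of $X$ then consists of singlets too.

Both ranges are invariant under $H_0$ and the $T_q$. A spin-2 operator has no matrix elements between singlets, so the $T_q$ annihilate both ranges. By Lemma~\ref{rigid}, $H=3\bar Ja_N$ on both. Thus $HX=XH$, and $X=0$.
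\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1} for $p>0$]
An enclosure is now invariant under $S^+$, $S^-$ and $H$, and so is its orthogonal complement. Hence $\mathcal R$ is the whole space. By (F2), $i\Omega$ is an eigenvalue exactly when some $X\ne0$ commutes with $S^\pm$ and obeys $[H,X]=\Omega X$. For $\Omega\neq0$, Proposition~\ref{nosym} leaves only $H=JH_0$.

In that case the solutions $X$ are spanned by the intertwiners between $H$-eigenmultiplets of equal spin. The one-magnon states with momenta $k=2\pi l/N\ne0$ generate multiplets of spin $N/2-1$ and energy $J(N-4+4\cos k)$. For $N\ge4$ and $J\ne0$ these energies are not all equal. For $N=3$, $H_0=2\mathbf S^2-9/2$, so multiplets of equal spin are degenerate.
\end{proof}

\subsection{The structure of the steady states at zero temperature}
\label{structure}

Now let $p=0$. The only jump operator is $\sqrt\gamma S^-$, and
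\begin{equation}
K=-iH-\zeta S^+S^-,\qquad \zeta=\gamma/2+i\kappa .
\label{K}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1} for $p=0$, $J_x=J_y=J$]
Here $d\langle S^z\rangle/dt=-\gamma\langle S^+S^-\rangle$, so every steady state is supported in $\ker S^-$. Its support is invariant under $K$, which equals $-iH$ there. Hence $\mathcal R=\mathcal D$, and on $\mathcal D$ the evolution is generated by $H$.

The state $|0\rangle=|{\downarrow\cdots\downarrow}\rangle$ is dark. So are the states $|k\rangle=N^{-1/2}\sum_me^{ikm}\sigma_m^+|0\rangle$ with $k=2\pi l/N\ne0$. Their energies relative to $|0\rangle$ are
\begin{equation}
\Omega_k=4(J\cos k-J_z),
\end{equation}
so (a) is sufficient. If all $\Omega_k$ vanish, then $H=0$ or $N=3$. For $N=3$ the listed states span $\ker S^-$. In both cases $H$ is constant on $\mathcal D$.
\end{proof}

These oscillations are visible on single spins. The initial state $(|0\rangle+|k\rangle)/\sqrt2$ gives the phase-locked signal $\langle\sigma_m^x\rangle=N^{-1/2}\cos(km-\Omega_kt)$. For $N=3$, $J=-1$ and $J_z=1$ one recovers the eigenvalues $\pm2i$ and the phase differences $2\pi/3$ of Ref.~\cite{LLJ}. That work attributed the oscillation to a strong dynamical symmetry. Proposition~\ref{nosym} shows that none exists at these couplings, although the dark-state coherences do oscillate.

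The case $J_x\ne J_y$ is harder. The Hamiltonian creates pairs of excitations, and a full-rank steady state need not exist. Call a subspace a \textit{sector} if it is a minimal nonzero subspace invariant under $S^+$, $S^-$ and $H$. The Hilbert space is an orthogonal sum of sectors. The following statement, proved in the Appendix, is the central step.

\begin{proposition}
\label{encl}
Let $p=0$ and $J_x\ne J_y$. A minimal enclosure contained in a sector is either the whole sector or the span of one dark state.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th1} for $p=0$, $J_x\ne J_y$]
We first show that all dark states have the same energy. A dark state $\psi$ of energy $E$ is annihilated by $\ad_{S^-}^nH$ for every $n\ge1$. Take $n=4,3,2,1$ in turn in Eq.~(\ref{decomp}). Since $\epsilon\ne0$, we obtain $T_q\psi=0$ for $q=-2,-1,0,1$. Let $\phi$ be the nonzero component of $\psi$ with the lowest $S^z$. It is annihilated by these four operators and by $S^-$, and it obeys $\bar JH_0\phi=E\phi$. Hence
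\begin{equation}
H|_{\mathcal D}=(J_x+J_y+J_z)\,a_N ,
\label{darkE}
\end{equation}
trivially if $\bar J=0$ and by Lemma~\ref{rigid} otherwise.

Fix an orthogonal decomposition into sectors. Let $\mathcal B$ be the sum of the sectors that contain no dark state. The projection of a dark state onto a sector is dark or zero, so $\mathcal B\perp\mathcal D$. The diagonal sector blocks of a steady state are stationary, so $\mathcal R$ can be found sector by sector. Proposition~\ref{encl} gives
\begin{equation}
\mathcal R=\mathcal D\oplus\mathcal B .
\end{equation}

Apply (F2) to the evolution restricted to $\mathcal R$, and split a peripheral eigenoperator of its adjoint into four blocks. Each block satisfies the relations in (F2). The range of the block $\mathcal D\to\mathcal B$ is annihilated by $S^-$ and is $H$-invariant, so it is zero. Taking adjoints, the block $\mathcal B\to\mathcal D$ also vanishes. If $\Omega\ne0$, the block on $\mathcal D$ vanishes by Eq.~(\ref{darkE}), and the block on $\mathcal B$ vanishes by Proposition~\ref{nosym}.
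\end{proof}

For $\Omega=0$ the same argument counts the steady states:
\begin{equation}
\dim\ker\mathcal L=(\dim\mathcal D)^2+\dim\mathcal C ,
\label{count}
\end{equation}
where $\mathcal C$ is the space of operators on $\mathcal B$ that commute with $S^\pm$ and $H$.

\subsection{Lifetime of the three-spin oscillation}

By Theorem~\ref{th1}, the oscillation reported in Ref.~\cite{LLJ} at $\beta=10$ must eventually decay. Its rate can be found explicitly. Take $N=3$, $J_x=J_y=J$ and $\kappa=0$. Then $H$ is diagonal in the total-spin basis $|s,s^z\rangle$. For either spin-1/2 doublet set
\[
X_1=|\tfrac32,-\tfrac32\rangle\langle\tfrac12,-\tfrac12|,\qquad
X_2=|\tfrac32,-\tfrac12\rangle\langle\tfrac12,\tfrac12| .
\]
With $\omega_1=2J+4J_z$ and $\omega_2=6J$, Eq.~(\ref{L}) gives
\begin{align*}
\mathcal L[X_1]&=-(i\omega_1+2\gamma p)X_1+\sqrt3\,\gamma p\,X_2,\\
\mathcal L[X_2]&=\sqrt3\,\gamma(1-p)X_1-(i\omega_2+2\gamma)X_2 .
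\end{align*}
The two eigenvalues solve
\begin{equation}
(\lambda+i\omega_1+2\gamma p)(\lambda+i\omega_2+2\gamma)=3\gamma^2p(1-p).
\end{equation}
The root that equals $-i\omega_1$ at $p=0$ has the decay rate
\begin{equation}
-{\rm Re}\,\lambda=\gamma p\left[2-\frac{3\gamma^2}{2\gamma^2+8(J-J_z)^2}\right]+O(p^2).
\end{equation}
For $J=-1$ and $J_z=\gamma=1$ this is $65p/34+O(p^2)$. The lifetime is finite and grows as $e^{\beta\omega}$, which explains why no damping is visible at low temperature.

\section{Non-Markovian case}
\label{nonmarkov}

We return to the discrete channel $\Lambda$ and allow $\theta\ne0$.

\begin{theorem}
\label{th2}
Let $0\le\theta<\pi/2$. If $p>0$ or $J_x=J_y$, assume
\begin{equation}
(N+1)g\tau<\pi,\qquad 2\tau\|H\|<\pi .
\label{short}
\end{equation}
If $p=0$ and $J_x\ne J_y$, assume that $\tau$ is sufficiently small at fixed $N$, $J_\alpha$, $\theta$ and $\gamma=g^2\tau$. Then the peripheral eigenvalues of $\Lambda$ are exactly the numbers $e^{i\Omega\tau}$, where $i\Omega$ runs over the peripheral eigenvalues of $\mathcal L$. In particular, $\Lambda^n$ converges as $n\to\infty$ if and only if neither (a) nor (b) of Theorem~\ref{th1} holds.
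\end{theorem}

\begin{proof}
We use the bound $\|V\|=\|S^-\|\le(N+1)/2$ and distinguish three cases.

\textit{Case I: $p>0$.} Up to nonzero factors, the Kraus operators of $\mathcal M$ are $\cos\theta\,|u\rangle\langle v|+i\sin\theta\,\delta_{uv}$, with $u,v\in\{\uparrow,\downarrow\}$. Since $\cos\theta\ne0$, they span all $2\times2$ matrices. The Kraus operators of $\Lambda$ therefore span all operators $(1\otimes x)U$. An enclosure is invariant under the unitary $U$, and hence under all $1\otimes x$. Its complement is then invariant too, so there is a full-rank steady state.

By (F2), a peripheral eigenoperator of $\Lambda^\dagger$ satisfies $XU=\lambda UX$ and commutes with all $1\otimes x$. It therefore acts on the ring alone. With $X'=\lambda U_{\mathcal S}XU_{\mathcal S}^\dagger$ we have $XU_I=U_IX'$. Conjugation by $\sigma_E^z$ inverts $U_I$ and gives $U_IX=X'U_I$. Hence $X$ commutes with $U_I^2$.

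By Eq.~(\ref{short}), $V$ is a function of $U_I^2$. Thus $[S^\pm,X]=0$ and $X'=X$, that is, $U_{\mathcal S}^\dagger XU_{\mathcal S}=\lambda X$. By Eq.~(\ref{short}) again, distinct Bohr frequencies of $H$ give distinct phases. Hence $[H,X]=\Omega X$ with $\lambda=e^{i\Omega\tau}$. Conversely, every such $X$ is an eigenoperator of $\Lambda^\dagger$. These are the conditions found in Sec.~\ref{spectrum}.

\textit{Case II: $p=0$, $J_x=J_y$.} The unitary $U$ conserves the total number of up spins, and $\mathcal M$ multiplies the up population of the environment spin by $\sin^2\theta<1$. For a steady state $\rho$, this population must therefore vanish in $U\rho U^\dagger$. It follows that $\rho=U\rho U^\dagger=\rho_{\mathcal S}\otimes\eta$.

The same population is the mean of $\sin^2(g\tau\sqrt{S^+S^-})$ in the state $U_{\mathcal S}\rho_{\mathcal S}U_{\mathcal S}^\dagger$. By Eq.~(\ref{short}), this state is supported in $\ker S^-$, so the collision leaves it unchanged. Hence $\rho_{\mathcal S}$ commutes with $U_{\mathcal S}$, and therefore with $H$. We obtain $\mathcal R=\mathcal D\otimes|{\downarrow}\rangle$, and on this subspace $\Lambda$ is conjugation by $U_{\mathcal S}$.

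\textit{Case III: $p=0$, $J_x\ne J_y$.} At fixed $\gamma$ the channel is analytic in $s=\sqrt\tau$. Write $\Lambda=\Lambda_0+s\Lambda_1+s^2\Lambda_2+\cdots$, where $\Lambda_0={\rm id}\otimes\mathcal M$ and
\[
\Lambda_1=-i\sqrt\gamma\,\Lambda_0\ad_V,\qquad
\Lambda_2=-\Lambda_0\left(i\ad_H+\tfrac\gamma2\ad_V^2\right).
\]
By Eq.~(\ref{M}), $\mathcal M$ has the eigenoperators $\eta,\sigma^+,\sigma^-,\sigma^z$. The eigenvalues are $1,\mu,\mu^*,\sin^2\theta$, with $\mu=ie^{-i\theta}\sin\theta$. The last three lie inside the unit circle. For small $s$, only eigenvalues of $\Lambda$ near $1$ can therefore be peripheral.

The projector of $\Lambda_0$ for the eigenvalue $1$ is $\mathcal P=\tr_E(\cdot)\otimes\eta$. Since
\[
[V,\rho\otimes\eta]=S^-\rho\otimes\sigma^+-\rho S^+\otimes\sigma^- ,
\]
we have $\mathcal P\Lambda_1\mathcal P=0$. By analytic perturbation theory for a semisimple eigenvalue \cite{Kato}, the part of $\Lambda$ with spectrum near $1$ is similar to
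\[
1+s^2\mathcal P\left[\Lambda_2+\Lambda_1(1-\Lambda_0)^{-1}\Lambda_1\right]\mathcal P+O(s^3),
\]
where the inverse is taken on $\ker\mathcal P$. Using $\mu/(1-\mu)=i\tan\theta$, the coefficient of $s^2$ acts on $\rho$ as
\begin{multline*}
-i[H,\rho]-\gamma(\tfrac12+i\tan\theta)[S^+,S^-\rho]\\
+\gamma(\tfrac12-i\tan\theta)[S^-,\rho S^+].
\end{multline*}
This is the Liouvillian (\ref{L}) with $p=0$ and $\kappa=\gamma\tan\theta$. The eigenvalues of $\Lambda$ near $1$ are thus $1+\tau\lambda_j+o(\tau)$, where the $\lambda_j$ are the eigenvalues of $\mathcal L$ with multiplicity. By Theorem~\ref{th1}, each $\lambda_j\ne0$ has negative real part. It gives an eigenvalue inside the unit circle when $\tau$ is small.

It remains to exclude slow oscillations arising from $\lambda_j=0$, whose multiplicity is given by Eq.~(\ref{count}). The channel preserves the operator blocks defined by $\mathcal B$ and $\mathcal B^\perp$. In the $\mathcal B$ block, $\Lambda^\dagger$ fixes $X\otimes1$ for all $X\in\mathcal C$. In the $\mathcal B^\perp$ block, $\Lambda$ fixes $X\otimes\eta$ for all operators $X$ on $\mathcal D$, by Eq.~(\ref{darkE}). The eigenvalue $1$ of $\Lambda$ therefore has at least the multiplicity (\ref{count}), so all the remaining eigenvalues equal $1$.
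\end{proof}

Memory thus changes neither the phase diagram nor the persistent frequencies. The range of $\theta$ is optimal, since at $\theta=\pi/2$ the map $\mathcal M$ is the identity and $\Lambda$ is unitary. The parameters $N=3$, $J=-1$, $J_z=1$, $g=5$ and $\tau=0.08$ of Ref.~\cite{LLJ} satisfy Eq.~(\ref{short}). At $p=0$, Theorem~\ref{th2} then leaves the single frequency $|\Omega|=2$ for every $\theta<\pi/2$. This agrees with the regular motion seen there at low temperature for $\theta=\pi/2.1$, and with its loss at $\theta=\pi/2$.

\section{Summary}
\label{summary}

We have found the complete phase diagram of persistent oscillations for the collectively damped XYZ ring. They occur only for axially symmetric couplings at zero temperature, and for isotropic rings of at least four spins at nonzero temperature. No ring length, anisotropy or damping rate produces a further exception. The same diagram holds in the CM with short collisions for every partial swap below the full one.

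The results concern each fixed $N$. We have not bounded the relaxation rate uniformly in $N$, so oscillations whose lifetime diverges as $N\to\infty$ are not excluded. We have also not listed all dark states in case (a), and the threshold for $\tau$ in Case III is not explicit.

\section*{APPENDIX}

\subsection*{1. Proof of Lemma~\ref{fermion}}

The full Hamiltonian is interacting, but $h$, $S^z$ and $T_{\pm2}$ are quadratic in Jordan--Wigner fermions $c_k$ \cite{LSM}. The allowed momenta are the odd multiples of $\pi/N$ for $\Pi=1$ and the even multiples for $\Pi=-1$. For allowed $k\in(0,\pi)$ we use Anderson's pseudospins \cite{Anderson},
\[
t_k^+=ic_k^\dagger c_{-k}^\dagger,\quad t_k^-=(t_k^+)^\dagger,\quad t_k^z=[t_k^+,t_k^-]=n_k+n_{-k}-1 .
\]
For $k=0,\pi$, let $d_k=n_k-\frac12$ if $k$ is allowed and $d_k=0$ otherwise. For each parity, with sums over $0<k<\pi$,
\begin{gather*}
T_{\pm2}=2\sum_k\sin k\;t_k^\pm,\qquad C=4\sum_k\sin^2\!k\;t_k^z,\\
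h=4\sum_k\cos k\;t_k^z+4(d_0-d_\pi),\quad S^z=\sum_kt_k^z+d_0+d_\pi .
\end{gather*}
Hence $[h,C]=0$ and
\begin{equation}
[h,t_k^\pm]=\pm8\cos k\;t_k^\pm,\qquad [C,t_k^\pm]=\pm8\sin^2\!k\;t_k^\pm .
\label{ladder}
\end{equation}

(i) Equation~(\ref{ladder}) gives $\ad_h^{2j}T_2=(64-8\ad_C)^jT_2$ for both parities. Odd powers follow by one more commutator with $h$.

(ii) By the Jacobi identity, $X$ commutes with every $\ad_h^nT_{\pm2}$. It also preserves parity, so we may restrict to $\Pi=1$. The values of $\cos k$ on $(0,\pi)$ are distinct. Polynomial interpolation in Eq.~(\ref{ladder}) then shows that $X$ commutes with each $t_k^\pm$, and hence with each $t_k^z$. For this parity $d_0=0$, so $h$ is a combination of the $t_k^z$ and $S^z$. Thus $\nu X=[h,X]=0$ on $\Pi=1$.

(iii) For odd $N$, the momenta $k$ and $\pi-k$ belong to different parities. For a fixed parity the values of $\sin^2k$ are therefore distinct, and interpolation in $\ad_C$ shows that $X$ commutes with each $t_k^\pm$. Only one of $0,\pi$ is allowed, so $h$ is again a combination of the $t_k^z$ and $S^z$.

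(iv) For even $N$, the momenta $k$ and $\pi-k$ belong to the same parity. The two parities then have disjoint sets of values of $\sin^2k$. Hence $\Pi T_2=f(\ad_C)T_2$ for some polynomial $f$, and $X$ commutes with $\Pi T_2$. By assumption it also anticommutes with $\Pi T_2$. The product therefore vanishes. \qed

\subsection*{2. Proof of Lemma~\ref{rigid}}

The hypotheses hold for each $S^z$ component of $\phi$, so we may take $M$ to be definite. They imply
\[
A_z\phi=a\phi,\qquad h\phi=2a\phi,\qquad M\le N/2 .
\]
The case $M=0$ is impossible, since there $A_z=N$ and $h=0$.

Write basis states as binary words on the ring, with $1={\uparrow}$, and let $\phi(x)$ be the amplitude of the word $x$. The operator $h$ exchanges adjacent unequal letters with amplitude $2$; we call this a hop. On a word with $r$ runs of ones, $A_z=N-4r$. All words in the support of $\phi$ therefore have the same $r$, and $a=N-4r$. Moreover, if an operator annihilates $\phi$, then so does the part of it that changes $r$ by any given amount.

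\textit{Step 1: $r\le2$.} This is clear for $M\le2$, so let $M\ge3$. Let $\ell\ge1$ be the greatest length of a run of zeros in the support, and put $B=10^\ell1$. Reading words from any fixed site, we claim that
\begin{align}
\phi(0Bv)&=-\phi(B0v),\label{r0}\\
\phi(1Bv)&=-\phi(B1v),\label{r1}\\
\phi(11Bv)&=-\phi(B11v)\label{r11}
\end{align}
for all words $v$ of the appropriate length.

For Eq.~(\ref{r0}), evaluate $h\phi=2a\phi$ at the word $10^{\ell+1}1v$. Its amplitude is zero, and only two hops shorten its long run of zeros. For Eq.~(\ref{r1}), evaluate the $r$-preserving part of $S^-\phi=0$ at $10^{\ell+1}1v$. A contributing word has one extra $1$, which must lie inside the long run. To preserve $r$ it must lie at one of the two ends. Equation~(\ref{r11}) follows in the same way from the $r$-preserving part of $T_{-2}\phi=0$, evaluated at $10^{\ell+2}1v$.

Take a word $Bu$ in the support. The word $u$ contains $M-2\ge1$ ones. If it has length one, then $r=1$. Suppose it is longer. By Eqs.~(\ref{r0}) and (\ref{r1}), for every cyclic rotation $u'$ of $u$, a translate of $Bu'$ is in the support. Two uses of Eq.~(\ref{r1}) give the sign opposite to Eq.~(\ref{r11}). Hence $u$ has no two cyclically adjacent ones.

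It follows that $Bu'$ has $M-u'_{\rm first}-u'_{\rm last}$ runs of ones. A rotation starting with $1$ ends with $0$ and gives $r=M-1$. A rotation starting and ending with $0$ would give $r=M$, so none exists. Thus $u$ alternates, and a translate of $B(10)^{M-2}$ is in the support.

Suppose $M\ge4$. The last zero of this word lies between two isolated ones. Filling it gives a word in which $111$ occurs exactly once. The $r$-lowering part of $T_1$ is the move $101\to111$, and it annihilates $\phi$. Evaluating it at the filled word forces the amplitude of $B(10)^{M-2}$ to vanish, a contradiction. Hence $M=3$ and $r=2$.

\textit{Step 2: $N$ determines $r$.} Suppose $r=1$, so that $a=N-4$. If $M\ge2$, both runs have length at least two and every hop changes $r$. Then $a=0$ and $N=4$. If $M=1$, the condition $S^-\phi=0$ excludes zero momentum. Then $2a=4\cos k<4$, and $N\le5$.

Suppose $r=2$, so that $a=N-8$. If $N\le5$, the support consists of translates of $1010$ or of $10100$. Each of these words admits at most two hops that preserve $r$. This gives $|2a|\le4$, contradicting $a\le-3$. Hence $N\ge6$. \qed

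\subsection*{3. Proof of Proposition~\ref{encl}}

We work inside one sector, and $1$ denotes its identity. The sector is invariant under rotations. By Eq.~(\ref{decomp}) and $\epsilon\ne0$, it is invariant under all $T_q$ and under $\bar JH_0$. A vector has \textit{weight} $w$ if it is an eigenvector of $S^z$ with eigenvalue $w$. An operator has weight $w$ if it shifts $S^z$ by $w$.

Let $\mathcal Z$ be the common kernel of the $T_q$ in the sector, and let $Q$ be its projector. The ranges of the $T_q$ span $\mathcal Z^\perp$. The projector $Q$ is rotation invariant, and it commutes with every operator that commutes with all $T_q$.

Let $\mathcal E$ be a minimal enclosure. We use the standard algebraic device of passing to leading terms.

\textit{Step 1: leading components.} Let $P$ be the orthogonal projector onto the span of the highest-weight components of the vectors in $\mathcal E$, and put $\bar P=1-P$. If an operator leaves $\mathcal E$ invariant, then its highest-weight part leaves the range of $P$ invariant. By Eq.~(\ref{K}), the highest-weight part of $\ad_{S^-}^nK$ is a nonzero multiple of $T_{2-n}$ for $0\le n\le4$. Since the $T_q$ are closed under adjoints,
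\[
[P,T_q]=[P,S^z]=0,\qquad \bar PS^-P=0 .
\]

The map $P$ preserves the highest component of each vector in $\mathcal E$, and its rank is $\dim\mathcal E$. Hence $\mathcal E$ is the range of $P+F$, where
\[
F=\bar PFP=F_{-1}+F_{-2}+\cdots
\]
and $F_{-j}$ has weight $-j$. The invariance of $\mathcal E$ reads
\begin{equation}
(\bar P-F)\,Y\,(P+F)=0,\qquad Y=K,\ S^- .
\label{graph}
\end{equation}
For $Y=K$, the parts of weight $1$ and weight $0$ are
\begin{gather}
[T_2,F_{-1}]=0,\label{w1}\\
\zeta G+i\bar J\,\bar PH_0P+i\epsilon[T_2,F_{-2}]=0.\label{w0}
\end{gather}
Here $G=\bar PS^+S^-P=WS^-P$, with $W=\bar PS^+P$.

\textit{Step 2: $P$ is rotation invariant on $\mathcal Z^\perp$.} We have $[T_q,W]=\bar P[T_q,S^+]P=0$. Therefore $G$ commutes with $T_{-2}$, and $G^\dagger$ commutes with $T_2$. Multiply Eq.~(\ref{w0}) by $G^\dagger$ and take the trace. The last term drops out. The quantity
\[
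\tr(G^\dagger\bar PH_0P)=\tr(PS^+S^-H_0)-\tr(PS^+S^-PH_0)
\]
is real, because $H_0$ commutes with $S^+S^-$. The real part of the resulting equation is $\frac\gamma2\tr G^\dagger G=0$. Hence $G=0$.

Commuting $WS^-P=0$ with the $T_q$ gives $WT_q=T_qW=0$ for $q\le1$. The range of $W$ is invariant under all $T_q$. Since $T_{-2}$ vanishes on it, so does its adjoint $T_2$. Thus $W=QW=WQ$. It follows that the projectors
\[
P_1=P(1-Q),\qquad P_2=\bar P(1-Q)
\]
commute with rotations and with all $T_q$. They satisfy $P_1+P_2+Q=1$.

In Steps 3 and 4 we show that $P_1=0$ or $P_2=0$. If $\bar J=0$, then $P_1$ commutes with $H$, and this follows at once from minimality of the sector. We therefore assume $\bar J\ne0$ in these two steps.

\textit{Step 3: $P_2H_0P_1=0$.} For odd $N$ this follows from Lemma~\ref{fermion}(iii) applied to $P_1$, since $H_0=(3h+T_0)/2$. Let $N$ be even.

Put $\hat S=S^--W^\dagger=PS^-P+\bar PS^-\bar P$. Equation~(\ref{graph}) for $Y=S^-$ becomes $[\hat S,F]=FW^\dagger F$. Its two highest parts are
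\[
[\hat S,F_{-1}]=0,\qquad [\hat S,F_{-2}]=F_{-1}W^\dagger F_{-1}.
\]
We have $[\hat S,T_q]=[S^-,T_q]$. The first relation and Eq.~(\ref{w1}) therefore show that $F_{-1}$ commutes with all $T_q$, and hence with $Q$. Multiplying the second relation by $1-Q$ on both sides shows that
\[
\Phi_{-2}=P_2F_{-2}P_1
\]
commutes with $S^-$. Since it has weight $-2$, it is the lowest member of a spin-2 multiplet of operators $\Phi_q=P_2\Phi_qP_1$, possibly zero. Equation~(\ref{w0}) gives
\begin{equation}
\epsilon[T_2,\Phi_{-2}]=-\bar JP_2H_0P_1 .
\label{scalar}
\end{equation}
The right side is rotation invariant. Commuting with $S^-$ yields $[T_1,\Phi_{-2}]=0$.

We need a selection rule. Let $\beta_{q,q'}$ denote any one of the three families $T_q\Phi_{q'}$, $\Phi_{q'}T_q$ and $[T_q,\Phi_{q'}]$. Each defines a rotation-covariant map on the product of two spin-2 representations. The product vectors $(1,-2)$ and $(2,-1)$ each have nonzero components in total spins $1,2,3,4$; the squared Clebsch--Gordan coefficients are $\frac15,\frac37,\frac3{10},\frac1{14}$. If $\beta_{1,-2}=0$ or $\beta_{2,-1}=0$, only total spin $0$ survives. Then $\beta_{q,q'}=0$ for $q+q'\ne0$, and the five $\beta_{q,-q}$ agree up to nonzero factors.

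Applied to the commutators, the rule gives $[T_{\pm2},\Phi_{-1}]=0$. The operator $\Phi_{-1}$ changes parity, so Lemma~\ref{fermion}(iv) gives $T_2\Phi_{-1}=\Phi_{-1}T_2=0$. The rule therefore applies to both families of products.

Now $T_2\Phi_{-2}T_q=0$ for $q\ne2$. The same holds for $q=2$, because $T_2\Phi_{-2}$ is a multiple of $T_0\Phi_0$ and $\Phi_0T_2=0$. The ranges of the $T_q$ span $\mathcal Z^\perp$, and $\Phi_{-2}Q=0$, so $T_2\Phi_{-2}=0$. Hence every $T_q$ annihilates the range of $\Phi_{-2}$. This range lies in $\mathcal Z^\perp$, so $\Phi_{-2}=0$. Equation~(\ref{scalar}) proves the claim.

\textit{Step 4: no indirect coupling through $\mathcal Z$.} For $n\ge1$ define the rotation-invariant operators
\[
Y_n=P_2h(Qh)^{n-1}P_1=(2/3)^nP_2H_0(QH_0)^{n-1}P_1 .
\]
Step 3 gives $Y_1=0$. By Lemma~\ref{fermion}(i), this implies $P_2(\ad_h^nT_2)P_1=0$ for all $n$.

Let $n\ge2$ and assume $Y_j=0$ for $j<n$. Inserting $1=P_1+P_2+Q$ between the factors gives $P_2h^jP_1=0$ for $j<n$, and $P_2h^nP_1=Y_n$. Also $T_2=P_1T_2P_1+P_2T_2P_2$. Only the two extreme terms in the binomial expansion of $\ad_h^nT_2$ therefore survive:
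\[
Y_nT_2+(-1)^nT_2Y_n=0 .
\]
By rotation invariance the same holds for every $T_q$. The range of $Y_n$ is thus invariant under rotations and under the $T_q$.

The operator $C$ commutes with $P_2$ and $h$, and $CQ=0$. Hence $CY_n=0$. On the range of $Y_n$, the operator $T_2$ is then both normal and nilpotent, so it vanishes. By rotation invariance all $T_q$ vanish there. The range lies in both $\mathcal Z$ and $\mathcal Z^\perp$, so $Y_n=0$.

By induction all $Y_n$ vanish. The span of the ranges of $(QH_0)^nP_1$, $n\ge0$, is therefore invariant under $H_0$, the $T_q$ and $S^\pm$. It is orthogonal to the range of $P_2$. By minimality of the sector, $P_1=0$ or $P_2=0$.

\textit{Step 5: the case $P_1=0$.} The highest components of all vectors in $\mathcal E$ now lie in $\mathcal Z$. Choose the smallest $w$ such that $\mathcal E$ contains a nonzero vector with all weights at most $w$. Let $\mathcal E_w$ be the subspace of $\mathcal E$ with weights at most $w$. By the choice of $w$, $S^-\mathcal E_w=0$.

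For $\psi\in\mathcal E_w$, the components of $K\psi$ of weight above $w$ lie in the range of $T_2$, and hence in $\mathcal Z^\perp$. The highest nonzero one would also lie in $\mathcal Z$, so they all vanish. Thus $\mathcal E_w$ is invariant under $K$, which equals $-iH$ there. It contains a dark state, and by minimality this state spans $\mathcal E$.

\textit{Step 6: the case $P_2=0$.} Suppose that $\mathcal E$ is not the whole sector. Its complement $\mathcal E^\perp$ is invariant under $S^+$ and $K^\dagger$. The lowest component of a vector in $\mathcal E^\perp$ is orthogonal to the highest component of every vector in $\mathcal E$. Indeed, when the two weights agree, their inner product equals that of the full vectors. These lowest components therefore lie in the range of $\bar P$, which is contained in $\mathcal Z$.

Repeating Step 5 with the weights reversed gives a nonzero $\phi\in\mathcal E^\perp$ with $S^+\phi=0$ and $K^\dagger\phi=\lambda\phi$. Since $S^+S^-\phi=2S^z\phi$, this reads
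\[
(iH-2\zeta^*S^z)\phi=\lambda\phi .
\]
Let $\phi_w\in\mathcal Z$ be the lowest component of $\phi$, of weight $w$. The inner product with $\phi$ gives ${\rm Re}\,\lambda=-\gamma\langle S^z\rangle_\phi$. The inner product with $\phi_w$ gives ${\rm Re}\,\lambda=-\gamma w$, because $H\phi_w=\bar JH_0\phi_w$ has weight $w$.

Hence $\phi=\phi_w$ is an eigenvector of $H$ in $\mathcal Z$. Its spin multiplet lies in $\mathcal Z$ and is invariant under $H$, so it is the whole sector. Then $Q=1$ and $P_1=0$, and Step 5 applies. \qed

\end{document}
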